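\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
{\theorembodyfont{\rmfamily} \newtheorem{rem}[theo]{Remark}}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\bbp}{{\mathbb P}}
\newcommand{\bba}{{\mathbb A}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Tame Noether Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction} \label{s1}

Every projective variety is a finite cover of a projective space. How much one
can learn from such a cover depends on its ramification, and above all on
whether the ramification is tame.

A general projection of a sufficiently positively embedded variety has
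ramification index two. This is tame except in characteristic two, where even
the case of curves stayed open for a long time. It was settled by Y.~Sugiyama
and S.~Yasuda \cite{sy}, who showed that every curve over an algebraically
closed field of characteristic two is a tame cover of the line. K.~Kedlaya,
D.~Litt and J.~Witaszek \cite{klw} then found that this fails over some
infinite perfect fields. The parallel problem in characteristic zero is to find
covers with odd ramification. M.~Artebani and G.P.~Pirola \cite{ap} constructed
them on every curve, and curves with only triple ramification were studied in
\cite{fkk} and \cite{sch}. As far as we know, both existence problems have been
open in all higher dimensions.

In this note we solve both for birational models, and show that the
ramification index can be prescribed at will. It is necessary to allow singular
models: we give examples in which no smooth model will do.

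Let $f : X' \to \bbp^n$ be a finite separable morphism from a normal variety of
dimension $n$. We call $f$ {\em tame in codimension one} if along every prime
divisor of $X'$ the ramification index is invertible in the ground field and
the extension of residue fields is separable. Our result is as follows.

\begin{thm} \label{thm1} Let $k$ be an algebraically closed field, or an
infinite perfect field of positive characteristic. Let $X$ be a geometrically
integral variety of dimension $n \geq 2$ over $k$, and let $e \geq 2$ be an
integer invertible in $k$. Then there are a normal projective variety $X'$
birational to $X$ and a finite separable morphism $f : X' \to \bbp^n$ which is
tame in codimension one and has ramification index $1$ or $e$ along every prime
divisor.
\end{thm}

In particular, taking $e = 3$ extends the theorem of Sugiyama and Yasuda to
function fields in any number of variables. It also shows that the obstruction
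over non-closed fields found in \cite{klw} is peculiar to curves.

We regard $k(X)$ as the function field of a curve over a rational subfield
$E = k(t_1, \ldots, t_{n-1})$. In section~\ref{s2} we show that it is enough to
find one function on this curve with the required ramification over the affine
line and with poles of a simple shape. Rescaling the function by an element of
$E$ then removes all ramification along the divisors that come from the base.
The curve is at our disposal, and the main point is to choose it well. In
section~\ref{s3} we do this in characteristic $p$. There we produce an affine
curve with an \'etale coordinate whose expansions at infinity are tame up to
series in $z^q$, where $q$ is a large power of $p$. The function is then given
by an explicit formula. In section~\ref{s4} we treat characteristic zero, where
the function comes from a rational solution of a system of forms in many
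variables. Section~\ref{s5} contains the examples.

\begin{rem} Several of the devices used below are borrowed. Changing
coordinates by $p$-th powers, which does not affect their differentials, is the
method of Kedlaya \cite{k}. Sugiyama and Yasuda \cite{sy} introduced functions
that are tame modulo fourth powers, and made them tame by cubing and
subtracting a fourth power. Formula (\ref{eqF}) is a variant of that step.
Lemma~\ref{lem31} refines the normalization lemma of F.~Bogomolov and T.~Pantev
\cite[Lemma~2.2]{bp}, which sends a given divisor into a hyperplane. The
description of odd covers by exact squares of sections of a theta
characteristic appears in \cite{se} and \cite{ap}.
\end{rem}

\begin{rem} The assumption $n \geq 2$ is used twice. It lets us choose the
curve, and it lets us place the poles of the function over a point of $\bbp^n$,
so that their orders do not count as ramification indices. We need $k$ infinite
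to make general choices, and we do not treat finite fields.
\end{rem}

\begin{rem} Theorem~\ref{thm1} concerns the divisors of $\bbp^n$ itself. The
cover may be wildly ramified over exceptional divisors of a blow up of
$\bbp^n$. The theorem therefore does not yield resolution of singularities,
which calls for tameness over a log resolution of the branch divisor. For that
approach in large characteristic see A.~Perry and S.~Schreieder \cite{ps}.
\end{rem}

\section{The map to $\bbp^n$} \label{s2}

Keep the assumptions of Theorem~\ref{thm1} and put $K = k(X)$. Let
$t_1, \ldots, t_{n-1} \in K$ be algebraically independent over $k$ and let
$E = k(t_1, \ldots, t_{n-1})$. By a {\em place} we mean a discrete valuation
that is trivial on $E$. ``Unramified'' always includes separability of the
residue extension. For a finite extension $k'$ of $k$ we write
$k'E = k'(t_1, \ldots, t_{n-1})$.

Call $F \in K$ {\em admissible} over $E$ if $K/E(F)$ is finite and separable
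and the following two conditions hold.
\begin{enumerate}
\item[(i)] At each place of $K$ where $F$ is regular, $K/E(F)$ is tame of index
$1$ or $e$.
\item[(ii)] The completion of $K$ at each pole of $F$ has the form $k'E((z))$,
with $k'/k$ finite and $z \in K$, in such a way that
\[
F = c z^{-m} + \mbox{higher order terms},
\]
where $c \in k'$ is nonzero and $m$ is invertible in $k$.
\end{enumerate}
This section reduces Theorem~\ref{thm1} to the construction of such a function.

\begin{theo} \label{theo21} If $K$ contains an admissible function over some
subfield $E$ as above, then the conclusion of Theorem~\ref{thm1} holds for $X$.
\end{theo}
{\bf Proof.} Let $F$ be admissible. After adding an element of $k$ to $F$ we
may assume that $K$ is unramified over the place $F = 0$. Let $m_0$ be the
product of the orders of the poles of $F$. For a prime divisor
$D \subset \bbp^{n-1}$ denote by $v_D$ the corresponding valuation of $E$. For
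each integer $r$ extend it to a valuation of $E(F)$ by
\[
\nu_{D,r}\Bigl(\sum_i a_i F^i\Bigr) = \min_i \,\bigl(v_D(a_i) + ir\bigr),
\qquad a_i \in E.
\]

\begin{lem} \label{lem21} For all but finitely many $D$, the field $K$ is
unramified over $\nu_{D,r}$ for every $r \geq 0$.
\end{lem}
{\bf Proof.} Let $Y$ be the normalization of $\bbp^{n-1} \times \bba^1$ in $K$,
where $F$ is the coordinate on $\bba^1$. The points over which $Y$ is not
\'etale form a closed set $Z$, and $Z$ does not contain
$\bbp^{n-1} \times \{0\}$. So $D \times \{0\} \not\subset Z$ for all but
finitely many $D$. The center of $\nu_{D,r}$ is the generic point of
$D \times \bba^1$ if $r = 0$, and that of $D \times \{0\}$ if $r > 0$. For such
$D$ it lies outside $Z$, and so $Y$ pulls back to a finite \'etale algebra over
the valuation ring. \hfill $\Box$

\begin{lem} \label{lem22} For every $D$, the field $K$ is unramified over
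$\nu_{D,-r}$ for all sufficiently large multiples $r$ of $m_0$.
\end{lem}
{\bf Proof.} Since $k$ is perfect, algebraic extensions of the constants are
unramified. We may therefore assume that $k$ is algebraically closed, replacing
$D$ by its geometric components.

Put $s = 1/F$. Let $\calo^h$ be the henselization of $E[s]_{(s)}$ and let $L^h$
be its fraction field. Then $K \otimes_{E(s)} L^h$ is the product of the
henselizations of $K$ at the poles $P$ of $F$. By (ii), the factor at a pole of
order $m_P$ has degree $m_P$ over $L^h$, and by Hensel's lemma it contains an
$m_P$-th root of $s$. Thus
\begin{equation} \label{eqsplit}
K \otimes_{E(s)} L \cong \prod_P L[T]/(T^{m_P} - s)
\end{equation}
holds for $L = L^h$. It then holds already for the fraction field $L$ of some
standard \'etale neighborhood inside $\calo^h$. Such a field is generated over
$E(s)$ by a root of a polynomial $\Phi(s,T) \in E[s,T]$ that is irreducible
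over $E(s)$ and satisfies
\[
\Phi(0,0) = 0, \qquad \Phi_T(0,0) \neq 0.
\]
Scale $\Phi$ so that its coefficients are $v_D$-integral.

Let $\Lambda$ be the completion of $E(s)$ at $\nu = \nu_{D,-r}$, so that
$\nu(s) = r$. If $r > 2v_D(\Phi_T(0,0))$, then
$\nu(\Phi(s,0)) > 2\nu(\Phi_T(s,0))$, and $\Phi$ has a root in $\Lambda$. So
$L$ embeds in $\Lambda$ over $E(s)$, and (\ref{eqsplit}) holds with $\Lambda$
in place of $L$. If $m_0$ divides $r$, every factor on the right is obtained by
extracting a root of a unit, of order invertible in $k$. It is therefore
unramified. \hfill $\Box$

\bigskip

We return to the theorem. Let $\delta \in k[t_1, \ldots, t_{n-1}]$ be a
squarefree polynomial vanishing on all the divisors excluded in
Lemma~\ref{lem21}, other than the hyperplane at infinity. Choose $c \in k$ so
that $t_1 - c$ does not divide $\delta$. For a large multiple $r$ of $m_0$ put
\[
\rho = \frac{(t_1 - c)^{\,r(\deg \delta + 1) - 1}}{\delta^{\,r}}, \qquad
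y = \frac{F}{\rho}.
\]
Take $t_1, \ldots, t_{n-1}, y$ as affine coordinates on $\bbp^n$, so that
$k(\bbp^n) = E(F)$. Let $f : X' \to \bbp^n$ be the normalization in $K$. The
prime divisors of $\bbp^n$ are of three kinds.

A divisor whose equation involves $y$ gives a prime of $E[y] = E[F]$. Over it
condition (i) applies.

A divisor whose equation lies in $k[t_1, \ldots, t_{n-1}]$ has valuation
$\nu_{D,v_D(\rho)}$, where $D \subset \bbp^{n-1}$ has the same equation. If
$\delta$ vanishes on $D$, then $v_D(\rho) = -r$, and $f$ is unramified there by
Lemma~\ref{lem22}. Otherwise $v_D(\rho) \geq 0$, and $f$ is unramified there by
Lemma~\ref{lem21}.

The hyperplane at infinity has valuation $\nu_{D,v_D(\rho)-1}$, where $D$ is
the hyperplane at infinity of $\bbp^{n-1}$. Here $v_D(\rho) - 1 = -r$, so
Lemma~\ref{lem22} applies again. \hfill $\Box$

\section{The curve in positive characteristic} \label{s3}

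Here we prove Theorem~\ref{thm1} in characteristic $p > 0$. By
Theorem~\ref{theo21} the following statement suffices.

\begin{theo} \label{theo31} If $k$ is an infinite perfect field of
characteristic $p$, then $K$ contains an admissible function over a suitable
subfield $E$.
\end{theo}
{\bf Proof.} We may take $X$ normal and projective. Fix a power $q$ of $p$ with
$q > e$. In particular $q \geq 3$. We first choose a projection.

\begin{lem} \label{lem31} There are a very ample line bundle $L$ on $X$ and
sections $X_0, \ldots, X_n$ of $L$ without common zeros that have the following
properties, where $H = \{X_0 = 0\}$, $U = X \setminus H$ and $x_i = X_i/X_0$.
\begin{enumerate}
\item[{\em (a)}] $U$ is smooth and carries a nowhere vanishing $n$-form $\eta$.
\item[{\em (b)}] The finite morphism $\pi = (X_0 : \ldots : X_n)$ is \'etale
over the point $o = (0 : \ldots : 0 : 1)$.
\item[{\em (c)}] The zeros of $dx_1 \wedge \ldots \wedge dx_{n-1}$ have
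codimension at least two in $U$.
\end{enumerate}
\end{lem}
{\bf Proof.} Take a nonzero rational $n$-form $\eta$. Let $Z$ be the union of
the singular locus of $X$ and the support of the divisor of $\eta$, with its
reduced structure. Choose $L$ so ample that the sections of $I_Z \otimes L$
generate this sheaf and embed $X \setminus Z$. Let $X_0$ be a general such
section. Then (a) holds. Moreover $H$ is smooth outside $Z$ and has
multiplicity one along each divisorial component of $Z$. So both $H$ and $X$
are smooth at the generic points of $H$.

By Bertini's theorem, general sections $X_1, \ldots, X_{n-1}$ of $L$ cut $H$
transversally in finitely many points, at which $H$ and $X$ are smooth. A
general $X_n$ vanishes at none of them. This gives (b).

The differentials $d(\sigma/X_0)$, $\sigma \in H^0(X,L)$, generate
$\Omega^1_U$. At a given point of $U$, the vanishing of
$dx_1 \wedge \ldots \wedge dx_{n-1}$ is therefore a condition of codimension
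two on $(X_1, \ldots, X_{n-1})$. So (c) holds for a general choice.
\hfill $\Box$

\bigskip

Define a nonzero function $J \in \calo(U)$ by
$dx_1 \wedge \ldots \wedge dx_n = J\eta$. Choose $c_1 \geq 0$ so that
$X_0^{c_1} J$ is a regular section of $L^{\otimes c_1}$. Let
\[
\Gamma = \{X_0 = \ldots = X_{n-2} = 0\}.
\]
This is the preimage under $\pi$ of a line through $o$, and each of its
components maps onto that line. By (b) there is a dense open set
$\Gamma^{\circ} \subset \Gamma$ at whose points $\pi$ is \'etale and
$X_{n-1} \neq 0$.

Fix $M \geq (q-1)c_1 + 2$. Take a general section $\sigma$ of $L^{\otimes M}$
and put $a = \sigma/X_0^M$. Then:
\begin{enumerate}
\item[(d)] the zeros of $\sigma$ on $\Gamma$ are simple and lie in
$\Gamma^{\circ}$;
\item[(e)] the common zeros in $U$ of $J$, $a$ and
$dx_1 \wedge \ldots \wedge dx_{n-1} \wedge da$ form a set of dimension at most
$n-3$ (empty if $n = 2$).
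\end{enumerate}
Indeed, (d) is Bertini's theorem. For (e), note that a point of $\{J = 0\}$
where $dx_1 \wedge \ldots \wedge dx_{n-1} \neq 0$ imposes two independent
linear conditions on $\sigma$. The other points of $\{J = 0\}$ impose one
condition, and by (c) they form a set of dimension at most $n-2$.

We can now define the subfield. Put
\[
w = \frac{a}{J^{q-1}}, \qquad t_i = x_i \ \ (1 \leq i \leq n-2), \qquad
t_{n-1} = x_{n-1} + w^q.
\]
Since $dt_i = dx_i$ for all $i \leq n-1$, the $t_i$ are algebraically
independent. Let $E = k(t_1, \ldots, t_{n-1})$ and $K_q = E(K^q)$. Note that
$x_1, \ldots, x_{n-1} \in K_q$, and that the differential over $E$ vanishes on
$K_q$. The extension $K/K_q$ is purely inseparable, so the two fields have the
same places.

Let $R \subset K$ be the $E$-algebra generated by $\calo(U)$ and $w$. It is a
finitely generated domain of dimension one with fraction field $K$. Put
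$A = R \cap K_q$.

\begin{lem} \label{lem32} The ring $R$ is smooth over $E$. There is
$\varphi \in A$ such that
\[
g = \frac{x_n - \varphi}{J^q}
\]
lies in $R$ and $dg$ generates $\Omega_{R/E}$.
\end{lem}
{\bf Proof.} Let $\pp$ be a maximal ideal of $R$ and let $u \in U$ be the point
under it. If $J \notin \pp$, then $w \in \calo_{U,u}$ and $x_1, \ldots, x_n$
are \'etale coordinates at $u$. So $dx_n$ generates $\Omega_{R/E}$ at $\pp$.

Suppose that $J \in \pp$. Then also $a = J^{q-1}w \in \pp$. The functions
$x_1, \ldots, x_{n-2}$ stay algebraically independent in the residue field of
$u$, so the closure of $u$ has dimension at least $n-2$. By (e), the functions
$x_1, \ldots, x_{n-1}, a$ are \'etale coordinates at $u$. Hence $\Omega_{R/E}$
is generated at $\pp$ by $da$ and $dw$, and $dJ$ is a multiple of $da$ there.
We have
\[
da = J^{q-1}dw + (q-1)wJ^{q-2}dJ,
\]
and $q \geq 3$. So $da$ is a unit times $J^{q-1}dw$, and $dw$ generates
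$\Omega_{R/E}$ at $\pp$. In the coordinates above $\partial x_n/\partial a$ is
a unit times $J$. Therefore $dx_n$ is a unit times $J^q dw$.

In both cases $\Omega_{R/E}$ is locally generated by one element. Thus $R$ is
smooth, and $dx_n/J^q$ generates $\Omega_{R/E}$. It follows that $R$ and $A$
are the rings of functions, in $K$ and in $K_q$, that are regular outside the
same finite set of places. In particular $A$ is a Dedekind domain, with local
rings $A_{\pp} = R_{\pp} \cap K_q$.

Let again $J \in \pp$. Since $k$ is perfect, we can write
\[
x_n = \sum_{i=0}^{q-1} b_i a^i, \qquad
b_i \in \calo_{U,u}^{\,q}[x_1, \ldots, x_{n-1}] \subset A_{\pp}.
\]
Differentiating with respect to $a$ gives
$b_1 \in (J,a)\calo_{U,u} \subset JR_{\pp}$. So $b_1 a$ and $a^2$ lie in
$J^qR_{\pp}$, and $x_n \equiv b_0$ modulo $J^qR_{\pp}$. By the Chinese
remainder theorem, one element $\varphi \in A$ is congruent to the respective
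$b_0$ modulo $J^qA_{\pp}$ at each of the finitely many $\pp$ containing $J$.
Then $g \in R$ and $dg = dx_n/J^q$. \hfill $\Box$

\bigskip

The places of $K$ that do not come from $R$ will be called the places at
infinity. Put $z = 1/w$.

\begin{lem} \label{lem33} Let $P$ be a place at infinity. There is a finite
extension $k'/k$ such that the completions of $K$ and $K_q$ at $P$ are
$k'E((z))$ and $k'E((z^q))$. Moreover
\[
g = \gamma_P + c_P z^{d_P}\bigl(1 + O(z)\bigr),
\]
where $\gamma_P \in k'E((z^q))$, $c_P \in k'$ is nonzero, and
$d_P \equiv -1 \pmod q$.
\end{lem}
{\bf Proof.} Let $Q \in X$ be the center of $P$. If $Q$ were in $U$, then
$w^q = t_{n-1} - x_{n-1}$ would be regular at $P$, and so would all of $R$. So
$Q \in H$. As $x_1, \ldots, x_{n-2} \in E$, we even have $Q \in \Gamma$.

Suppose that $\sigma(Q) \neq 0$. Let $N > 0$ be the order at $P$ of a local
equation of $H$. Then
\[
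\op{ord}_P w \leq -MN + (q-1)c_1N \leq -2N, \qquad
\op{ord}_P x_{n-1} \geq -N.
\]
This would make $P$ a pole of $t_{n-1} \in E$, which is absurd. Hence
$\sigma(Q) = 0$, and by (d) $Q$ is a closed point of $\Gamma^{\circ}$. Let $k'$
be its residue field.

Put $\eps = X_0/X_{n-1}$ and $\eps_i = X_i/X_{n-1}$ for $1 \leq i \leq n-2$.
Since $\pi$ is \'etale at $Q$, the divisor $H$ is smooth at $Q$ and $J$ has no
zeros near $Q$ outside $H$. So $J$ is $\eps^j$ times a unit of $\calo_{X,Q}$,
where $j \geq -c_1$. Put $b = M + (q-1)j \geq 2$ and $\alpha = \eps^b w$. Then
$\alpha$ is a local equation of $\{\sigma = 0\}$, and by (d)
\[
\widehat{\calo}_{X,Q} = k'[[\eps, \eps_1, \ldots, \eps_{n-2}, \alpha]].
\]
This ring maps to the completed valuation ring of $P$. The relation
$w^q = t_{n-1} - 1/\eps$ shows that $z$ vanishes at $P$, and that
\[
\eps = \frac{z^q}{t_{n-1}z^q - 1}, \qquad \eps_i = t_i\eps, \qquad
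\alpha = \frac{\eps^b}{z}.
\]
All of these lie in $zE[[z]]$. So the subfield $k'E((z))$ of the completion
contains $\calo_{X,Q}$, hence contains $K$, and is the whole completion. The
closure of $K_q$ lies in $k'E((z^q))$ and contains $E$, $z^q$ and $k'^q = k'$.
So it equals $k'E((z^q))$.

Finally $x_n = \xi/\eps$, where $\xi = X_n/X_{n-1}$. Write
$\xi = \sum_{i \geq 0} \xi_i\alpha^i$ with
\[
\xi_i \in k'[[\eps, \eps_1, \ldots, \eps_{n-2}]].
\]
Each $\xi_i$ maps into $k'E[[z^q]]$, and $\xi_1$ is a unit because $\pi$ is
\'etale at $Q$. Therefore $x_n - \xi_0/\eps$ has leading term
$\pm\xi_1(Q)z^{q(b-1)-1}$. The leading term of $J^q$ is a nonzero element of
$k'$ times a power of $z^q$. The lemma follows, with
$\gamma_P = (\xi_0/\eps - \varphi)/J^q$. \hfill $\Box$

\bigskip

It remains to write down $F$. On the regular projective curve with function
field $K_q$, a large multiple of the divisor at infinity has vanishing $H^1$.
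So there is a constant $c_0 \geq 0$ with the following property. Given an
element $\beta_P$ of the completion of $K_q$ at each place $P$ at infinity,
there is $\beta \in A$ with $\op{ord}_P(\beta - \beta_P) \geq -c_0$ for all
these $P$. We say that $\beta$ {\em approximates} the $\beta_P$.

Take a large integer $l$. Choose $\mu \in A$ approximating $z^{-ql}$ at every
$P$, and then $\lambda \in A$ approximating the elements $-\mu\gamma_P$. After
adding an element of $k$ to $\lambda$, we may assume that $\lambda$ and $\mu$
have no common zero on $\op{Spec} R$. Last, choose $h \in A$ approximating
$\lambda^e/\mu$ at every $P$. Put
\begin{equation} \label{eqF}
G = \mu g + \lambda, \qquad F = \frac{G^e - \lambda^e}{\mu} + h.
\end{equation}
Since $G \equiv \lambda$ modulo $\mu$, we have $F \in R$. We can also write
\[
F = \frac{G^e}{\mu} + \psi, \qquad \psi = h - \frac{\lambda^e}{\mu} \in K_q.
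\]
It follows that
\[
dG = \mu\, dg, \qquad dF = eG^{e-1}dg.
\]
In particular $K/E(F)$ is finite and separable, and it is unramified at each
prime of $R$ where $G$ does not vanish.

Let $\pp$ be a zero of $G$. Then $\mu \notin \pp$, since otherwise
$\lambda \in \pp$ as well. So $dG$ generates $\Omega_{R/E}$ at $\pp$. This
means that $G$ is a uniformizer at $\pp$ and that the residue field $\kappa$ is
separable over $E$. The completion at $\pp$ is thus $\kappa((G))$ as an
$E$-algebra, and $K_q$ lies in $\kappa((G^q))$. Since $\psi$ is regular at
$\pp$ and $q > e$, we get
\[
F = \psi(\pp) + \mu(\pp)^{-1}G^e + O(G^{e+1}).
\]
As $\psi(\pp)$ is separable over $E$, the extension $K/E(F)$ is tame of index
$e$ at $\pp$.

Let $P$ be a place at infinity. Both $\mu\gamma_P + \lambda$ and $\psi$ have
order at least $-c_0$ at $P$, and $c_0$ does not depend on $l$. For large $l$,
Lemma~\ref{lem33} therefore gives
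\[
G = c_P z^{d_P - ql}\bigl(1 + O(z)\bigr), \qquad
F = c_P^{\,e}\, z^{ed_P - (e-1)ql}\bigl(1 + O(z)\bigr).
\]
The last exponent is negative and prime to $p$. So the poles of $F$ are exactly
the places at infinity, and conditions (i) and (ii) hold. \hfill $\Box$

\section{The curve in characteristic zero} \label{s4}

In characteristic zero we obtain $F$ by integrating a power of a section of a
root of the canonical bundle.

\begin{theo} \label{theo41} If $k$ is algebraically closed of characteristic
zero, then $K$ contains an admissible function over a suitable subfield $E$.
\end{theo}
{\bf Proof.} Put $N = e - 1$. By \cite{h} or \cite[Theorem~1]{bp} we may take
$X$ smooth and projective.

\begin{lem} \label{lem41} For a suitable $E$, the field $K$ is the function
field of a smooth projective geometrically connected curve $C$ over $E$ which
has a rational point $P$ and a line bundle $M$ with
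$M^{\otimes N} \cong \Omega_C$.
\end{lem}
{\bf Proof.} Choose very ample line bundles $L_1, \ldots, L_{n-1}$ such that
$K_X + \sum L_i$ is divisible by $N$ in $\op{Pic} X$. General sections
$\sigma_i$ of the $L_i$ cut out a smooth connected curve $C_0$. Take a point
$P \in C_0(k)$, and sections $\tau_i$ of $L_i$ that vanish at $P$ but not
identically on $C_0$. The equations $\sigma_i = t_i\tau_i$ define a family over
$\bba^{n-1}$ with fiber $C_0$ at the origin. It is smooth over a neighborhood
of the origin. So its generic fiber $C$ is a smooth geometrically connected
curve, which contains $P$ and on which no $\tau_i$ vanishes identically. Where
all $\tau_i \neq 0$, the total space is the graph of
$(\sigma_1/\tau_1, \ldots, \sigma_{n-1}/\tau_{n-1})$. Hence the function field
of $C$ is $K$. The adjunction formula supplies $M$. \hfill $\Box$

\bigskip

Let $g$ be the genus of $C$ and put $C^{\circ} = C \setminus P$. It is enough
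to find a nonzero $s \in H^0(C^{\circ},M)$ with simple zeros such that
$s^N = dF$ for some $F \in \calo(C^{\circ})$. Indeed, such an $F$ has
ramification index $e$ at the zeros of $s$ and is unramified elsewhere on
$C^{\circ}$. Its only pole is $P$, and multiplying $F$ by an element of $E$
makes its leading coefficient there equal to $1$.

If $N = 1$, a general $F \in H^0(C,\calo(mP))$ works for large $m$. This
follows from Bertini's theorem, because the differentials of these functions
have no common zero on $C^{\circ}$. From now on let $N \geq 2$.

The space $H^0(C^{\circ},\Omega_C)/d\calo(C^{\circ})$ has dimension $2g$. Let
$\lambda_1, \ldots, \lambda_{2g}$ be a basis of its dual. On the vector space
$V_m = H^0(C,M(mP))$, the exactness of $s^N$ is the system of $2g$ equations
\[
\Phi_i(s) := \lambda_i(s^N) = 0
\]
of degree $N$.

The {\em strength} of a form is the least $r$ such that it is a sum of $r$
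products of two forms of positive degree. The {\em collective strength} of
several forms of the same degree is the least strength of a nontrivial linear
combination of them. We compute both over the algebraic closure
$\overline{E}$, and we use the following two results. In each of them the bound
is independent of the number of variables.
\begin{enumerate}
\item[(A)] (T.~Ananyan and M.~Hochster \cite{ah}.) Forms whose collective
strength is large enough in terms of their number and degree form a regular
sequence.
\item[(B)] (A.~Bik, J.~Draisma and A.~Snowden \cite{bds}.) Let $E$ be a field
of characteristic zero over which, for each degree, every diagonal form in
sufficiently many variables has a nontrivial zero. If forms over $E$ have
collective strength large enough in terms of $E$ and of their number and
degree, then the $E$-points are Zariski dense in their common zero locus.
\end{enumerate}
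Our field $E$ is $C_{n-1}$ by \cite{l}, so (B) applies to it.

\begin{lem} \label{lem42} Suppose that $g \geq 1$. Then the collective strength
of $\Phi_1, \ldots, \Phi_{2g}$ on $V_m$ tends to infinity with $m$.
\end{lem}
{\bf Proof.} We work over $\overline{E}$. Let $\lambda$ be a nontrivial linear
combination of the $\lambda_i$. Put
$W_m = H^0(C,M^{\otimes (N-1)}((N-1)mP))$ and consider the pairing
\[
B_{\lambda,m} : W_m \times V_m \to \overline{E}, \qquad
(\tau,s) \mapsto \lambda(\tau s).
\]
We first show that its rank tends to infinity uniformly in $\lambda$. By
subtracting an exact form, we can make any regular $1$-form on $C^{\circ}$
vanish to any given order at finitely many given points. So $\lambda$ does not
vanish on $I \cdot H^0(C^{\circ},\Omega_C)$ for any nonzero ideal
$I \subset \calo(C^{\circ})$. Hence for each nonzero $s \in H^0(C^{\circ},M)$
there is $\tau \in H^0(C^{\circ},M^{\otimes (N-1)})$ with
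$\lambda(\tau s) \neq 0$. It follows that the rank of $B_{\lambda,m}$ is
unbounded in $m$. For a fixed $r$, the classes $[\lambda] \in \bbp^{2g-1}$ with
$\op{rank} B_{\lambda,m} \leq r$ form a decreasing sequence of closed sets with
empty intersection. These sets are therefore empty for large $m$.

To finish, we show that for large $m$
\begin{equation} \label{eqrank}
\op{rank} B_{\lambda,m} \leq (N-2)g + 2^N r,
\end{equation}
where $r$ is the strength of $\lambda(s^N)$ on $V_m$. This is clear if
$2^Nr \geq \dim V_m$, so assume otherwise. By polarization,
$\lambda(s_1 \cdots s_N)$ is a sum of at most $2^Nr$ products of two
multilinear forms in complementary nonempty sets of the variables. In each
product select the factor that does not involve $s_N$. The selected factors cut
out a nonempty closed set $T \subset \bbp(V_m)^{N-1}$ of codimension at most
$2^Nr$. At each point of $T$ the product $s_1 \cdots s_{N-1}$ lies in the left
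kernel of $B_{\lambda,m}$.

The multiplication map $\bbp(V_m)^{N-1} \to \bbp(W_m)$ has finite fibers, since
an effective divisor splits into effective divisors in only finitely many ways.
Let $d$ be the degree of $M(mP)$. For large $m$ we have
$\dim \bbp(V_m) = d - g$ and $\dim \bbp(W_m) = (N-1)d - g$. So the image of $T$
has codimension at most $(N-2)g + 2^Nr$ in $\bbp(W_m)$. This proves
(\ref{eqrank}). \hfill $\Box$

\bigskip

Take $m$ large and let $Z \subset V_m$ be the common zero locus of the
$\Phi_i$. It has dimension at least $\dim V_m - 2g$, and $Z(E)$ is dense in it
by Lemma~\ref{lem42} and (B). (If $g = 0$ there are no equations, and
$Z = V_m$.) For each $Q \in C^{\circ}(\overline{E})$, the sections with a
multiple zero at $Q$ form a subspace of codimension two. Restriction to this
subspace lowers strength by at most two. By (A), the subspace meets $Z$ in
dimension $\dim V_m - 2g - 2$. As $Q$ varies, these intersections sweep out a
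constructible set of dimension less than $\dim Z$. Any point of $Z(E)$ outside
it is the required section $s$. \hfill $\Box$

\bigskip

Theorems~\ref{theo21}, \ref{theo31} and \ref{theo41} together prove
Theorem~\ref{thm1}.

\section{The obstruction on smooth models} \label{s5}

We end by showing that the variety $X'$ in Theorem~\ref{thm1} cannot always be
taken smooth.

\begin{prop} \label{prop51} Let $k$ be algebraically closed, let $n \geq 2$,
and let $\delta > 1$ divide $n+1$. Let $X \subset \bbp^{n+1}$ be a smooth
hypersurface of degree $n+3$. Then no smooth projective variety $X'$ birational
to $X$ has a finite separable morphism to $\bbp^n$ that is tame in codimension
one with all ramification indices congruent to $1$ modulo $\delta$.
\end{prop}
{\bf Proof.} Suppose that $f : X' \to \bbp^n$ is such a morphism. The Hurwitz
formula
\[
K_{X'} = f^*\calo(-n-1) + \sum_i (e_i - 1)R_i
\]
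shows that $K_{X'}$ is divisible by $\delta$ in $\op{Pic} X'$. The birational
map from $X$ to $X'$ is a morphism $\phi$ on an open set $W \subset X$ whose
complement has codimension at least two. It identifies the regular $n$-forms on
$X'$ with those on $X$. These forms generate $K_X = \calo_X(1)$, so the
Jacobian of $\phi$ has no zeros, and $\phi^*K_{X'} \cong K_W$. Hence $K_X$ is
divisible by $\delta$ in $\op{Pic} X$, and $\delta^n$ divides $K_X^n = n+3$.
Since $\delta$ also divides $n+1$, we get $\delta = 2$ and $n \geq 3$. But then
$2^n > n+3$, a contradiction. \hfill $\Box$

\begin{rem} In characteristic two every tame index is odd. So in each odd
dimension $n \geq 3$ there are smooth projective varieties for which no smooth
projective model is a finite cover of $\bbp^n$ that is tame in codimension one.
We do not know whether this can happen for surfaces.
\end{rem}

\end{document}
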